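# Global large entropy solutions of the relaxed Euler system and their Navier-Stokes limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the one-dimensional relaxed compressible Euler system, with Maxwell's law written in Galilean invariant divergence form. Smooth solutions of this system can break down in finite time. We prove that initial data of bounded variation and finite energy, away from vacuum but otherwise of arbitrary size and with arbitrary jumps, generate a global entropy solution once the relaxation time $\varepsilon$ is small. The density is bounded above and below uniformly in time and in $\varepsilon$. No Navier-Stokes background is assumed. The solutions converge to the discontinuous Navier-Stokes solution at the rate $\varepsilon^{1/4}$, uniformly for all times in the periodic case and on bounded time intervals on the line. This rate is optimal for every such datum whose velocity has a jump. Every finite-energy Navier-Stokes solution with density bounded above and below is a strong limit of such entropy solutions.

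**Keywords:** Relaxed compressible Euler system; compressible Navier-Stokes equations; entropy solutions; large data; Glimm scheme; sharp convergence rate.

# 1 Introduction and main results

In Maxwell's description of a viscous gas [20], the stress approaches its Newtonian value over a positive relaxation time. Ruggeri [25] turned this idea into a hyperbolic system of balance laws. Its one-dimensional isentropic version, with unit viscosity, is
$$
\begin{aligned}
&\partial_t\rho+\partial_\xi(\rho u)=0,\qquad \partial_t(\rho u)+\partial_\xi(\rho u^2+p+\pi)=0,\\
&\varepsilon\big(\partial_t(\rho\pi)+\partial_\xi(\rho u\pi)\big)+\pi=-\partial_\xi u.
\end{aligned}\tag{1.1}
$$
Here $\rho$, $u$, $\pi$ are the density, velocity and viscous stress, and $\varepsilon>0$ is the relaxation parameter. We use the mass coordinate $x$ and the specific volume $v=1/\rho$, in which (1.1) becomes
$$
v_t-u_x=0,\qquad u_t+(p(v)+\pi)_x=0,\qquad \varepsilon\pi_t+u_x=-v\pi. \tag{1.2}
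$$
The two forms have the same bounded weak solutions away from vacuum [26]. The pressure is $p(v)=p_1v^{-\gamma}$, with $p_1>0$ and $\gamma\ge1$. We prescribe
$$
(v,u,\pi)(0,x)=(v_0,u_0,\pi_0)(x),\qquad x\in\Omega, \tag{1.3}
$$
where $\Omega=\mathbb R$ or $\Omega=\mathbb T=\mathbb R/\mathbb Z$. On $\mathbb T$ all data are normalized by $\int v_0=1$ and $\int u_0=0$.

Set
$$
P(v)=\int_1^v(p_1-p(z))\,dz,\qquad \eta=\frac{u^2}2+P(v)+\frac{\varepsilon\pi^2}2,\qquad E(t)=\int_\Omega\eta\,dx .
$$
An *entropy solution* is a distributional solution $(v,u,\pi)\in C([0,\infty);L^1_{\rm loc})$ of (1.2), (1.3) such that $v,1/v,u,\pi$ are locally bounded and
$$
\eta_t+\big(u\,(p(v)-p_1+\pi)\big)_x\le-v\pi^2. \tag{1.4}
$$

The theory of Maxwell-type relaxations of the Navier-Stokes equations has so far concerned smooth solutions. Yong [27] justified the limit $\varepsilon\to0$ on the lifespan of a smooth viscous flow. Global results near equilibrium, for several forms of the constitutive law, are due to Peng [23], Peng and Zhao [24] and Freistühler [9]. Recently Chen, Wang, Zhang and Zhao [4] treated a Navier-Stokes background of any size in $\mathbb R^d$, $d\ge2$, for a law without convection. They assume that this background is global, smooth, bounded and decaying.

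Smooth solutions cannot give a complete theory. Finite-time breakdown was proved by Hu and Wang [16] and Hu, Racke and Wang [15] for non-conservative laws, and by Bärlin [1] for (1.1) itself; see also [2]. As Freistühler [10] stresses, a principal advantage of the divergence form is that it allows continuation by weak solutions with shocks.

The available results on weak solutions do not provide this continuation for large data. Dafermos [5, 6, 7] constructed global $BV$ solutions of partially dissipative balance laws for small data and a fixed relaxation time. Compensated compactness handles large data in viscoelasticity when the memory has the same nonlinearity as the instantaneous stress [3, 22]. This condition fails for (1.2).

The formal limit of (1.2) is the Navier-Stokes system
$$
\bar v_t-\bar u_x=0,\qquad \bar u_t+(p(\bar v)+\bar\pi)_x=0,\qquad \bar\pi=-\bar u_x/\bar v. \tag{1.5}
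$$
By a *weak solution* of (1.5) we mean a distributional solution such that, for all $T<\infty$,
$$
\bar v,\ 1/\bar v\in L^\infty((0,T)\times\Omega),\qquad (\bar v-1,\bar u)\in C([0,T];L^2),\qquad \bar u_x\in L^2(0,T;L^2).
$$
Here the large-data theory is classical. It goes back to Kazhikhov and Shelukhin [18] for smooth data and to Hoff [12, 13] for discontinuous data; see [14] for continuous dependence. The present work gives the hyperbolic system (1.2) a large-data existence theory as well, and connects the two. To our knowledge, this is the first global existence result for (1.1) with large discontinuous data.

To state the results, we measure variation at the length scale $\sqrt\varepsilon$:
$$
[f]_\varepsilon=\sup_{|I|=\sqrt\varepsilon}\operatorname{TV}_I f,\qquad
\mathcal A(t)=\sqrt\varepsilon\,[u(t)]_\varepsilon+\varepsilon[\pi(t)]_\varepsilon+\varepsilon\|\pi(t)\|_{L^\infty},\qquad \sigma=\mathcal A(0)+\varepsilon^{1/4}.
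$$
The supremum is over open intervals $I$. Our first theorem establishes global existence.

**Theorem 1.1.** *For every $M\ge2$ there exist $\delta,\varepsilon_0,c,C>0$ with the following property. Assume that $0<\varepsilon\le\varepsilon_0$ and*
$$
M^{-1}\le v_0\le M,\qquad E(0)\le M,\qquad [v_0]_\varepsilon\le M,\qquad \mathcal A(0)\le\delta. \tag{1.6}
$$
*Then (1.2), (1.3) has a global entropy solution which satisfies, for all $t\ge0$,*
$$
C^{-1}\le v\le C,\qquad [v(t)]_\varepsilon\le C,\qquad \mathcal A(t)\le C\sigma,\qquad E(t)+\int_0^t\!\!\int_\Omega v\pi^2\le E(0). \tag{1.7}
$$
*If $\Omega=\mathbb T$, then also $E(t)\le Ce^{-ct}E(0)$.*

*Remark* 1.1. The last condition in (1.6) is no restriction on fixed $BV$ data, for which $\mathcal A(0)=O(\sqrt\varepsilon)$. It even allows velocity jumps equal to a fixed fraction of the wave speed $\varepsilon^{-1/2}$. No bound on derivatives is imposed, and the initial stress need not be prepared.

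The second theorem describes the relaxation limit. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. Let $C_T$ denote a constant of the form $C$ if $\Omega=\mathbb T$, and of the form $Ce^{C\sqrt T}$ if $\Omega=\mathbb R$, where $C$ depends only on $M$ and the pressure law.

**Theorem 1.2.** *Let $M^{-1}\le\bar v_0\le M$ and $\int(\bar u_0^2/2+P(\bar v_0))\le M$. Then (1.5) has a unique weak solution with these data. Let $0<T<\infty$ if $\Omega=\mathbb R$, and $0<T\le\infty$ if $\Omega=\mathbb T$.*

*(i) There are data satisfying (1.6) such that, as $\varepsilon\to0$,*
$$
\mathcal A^\varepsilon(0)+\|(v_0^\varepsilon-\bar v_0,\,u_0^\varepsilon-\bar u_0,\,\sqrt\varepsilon\pi_0^\varepsilon)\|\to0.
$$
*For any such data, the solutions of Theorem 1.1 satisfy*
$$
\sup_{0\le t<T}\|(v^\varepsilon-\bar v,\,u^\varepsilon-\bar u,\,\sqrt\varepsilon\pi^\varepsilon)(t)\|\to0.
$$

*(ii) Set $\omega(h)=\sup_{|z|\le h}\|\bar u_0(\cdot+z)-\bar u_0\|$. Every solution given by Theorem 1.1 satisfies*
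$$
\begin{aligned}
&\sup_{0\le t<T}\big(\|v-\bar v\|_{L^2\cap L^\infty}+\|u-\bar u\|\big)+\|\pi-\bar\pi\|_{L^2(0,T;L^2)}\\
&\qquad\le C_T\big(\|v_0-\bar v_0\|_{L^2\cap L^\infty}+\|u_0-\bar u_0\|+\sqrt\varepsilon\|\pi_0\|+\sigma+\omega(\sqrt\varepsilon)\big).
\end{aligned}\tag{1.8}
$$

For data independent of $\varepsilon$ we obtain the sharp rate.

**Theorem 1.3.** *Let $(v_0,u_0,\pi_0)\in BV(\Omega)$, with $\inf v_0>0$ and $(v_0-1,u_0,\pi_0)\in L^2(\Omega)$. For all sufficiently small $\varepsilon$, problem (1.2), (1.3) has a global entropy solution satisfying (1.7). Let $(\bar v,\bar u)$ solve (1.5) with data $(v_0,u_0)$, and let $T$ be as in Theorem 1.2. Then*
$$
\sup_{0\le t<T}\big(\|v-\bar v\|_{L^2\cap L^\infty}+\|u-\bar u\|\big)+\|\pi-\bar\pi\|_{L^2(0,T;L^2)}\le C_T\,\varepsilon^{1/4}, \tag{1.9}
$$
*where the constants now depend on the data. If $u_0$ has a jump, there is $c>0$ such that, for all sufficiently small $\varepsilon$,*
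$$
\sup_{0\le t\le\varepsilon}\|(u-\bar u)(t)\|\ge c\,\varepsilon^{1/4}. \tag{1.10}
$$

*Remark* 1.2. The results are one-dimensional and concern the divergence form (1.1), so they do not contain the multidimensional theorems of [4]. We do not prove uniqueness of entropy solutions, nor existence for data that are arbitrarily large relative to a fixed $\varepsilon$.

We outline the ideas of the proofs. System (1.2) has two acoustic fields and a contact field. The contact waves are large, and the solution must be followed through infinitely many relaxation times. Three observations make this possible.

First, at the scales $t\sim\varepsilon$, $x\sim\sqrt\varepsilon$ the flux is linear up to $O(\varepsilon)$. Glimm's interaction estimates [11] therefore carry a factor $\varepsilon$, even for large contacts.

Second, the damping acts only on $\pi$, but it can be shared between the two acoustic families by a nonlocal change of the velocity. This device is Dafermos' redistribution of damping [5, 6]. We use it with a discontinuous coefficient adapted to the density, which removes the large density jumps from the leading terms. Over a fixed number of relaxation times, $\mathcal A$ is then halved, up to an error controlled by the energy dissipation. That error is $O(\varepsilon^{1/4})$ for any finite energy.

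Third, the contact field is carried by $w=v+\varepsilon\pi$, which satisfies $w_t=-v\pi$. The representation formula of Kazhikhov and Shelukhin [18], localized in the spirit of Jiang [17], survives for $w$ with a remainder quadratic in $\mathcal A$. It controls the range and the local variation of $w$ for all time.

For Theorem 1.2 we use relative entropy, as in [19], with a time average of the Navier-Stokes solution as comparison function. No derivative of the density is needed.

Section 2 proves Theorem 1.1 from a local existence lemma, which is established in Section 3. Section 4 proves Theorems 1.2 and 1.3. Appendix A contains two auxiliary lemmas.

**Notations.** We write $F=p(v)+\pi$ and $w=v+\varepsilon\pi$. Variation means essential variation. Functions on $\mathbb T$ are identified with periodic functions on $\mathbb R$. Constants may depend on $p_1$ and $\gamma$, and are independent of $\varepsilon$ and $t$ unless indicated.

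# 2 Proof of Theorem 1.1: Global Existence and Uniform Bounds

Introduce the scaled variables
$$
s=t/\varepsilon,\qquad y=x/\sqrt\varepsilon,\qquad U=\sqrt\varepsilon\,u,\qquad \Pi=\varepsilon\pi=w-v,\qquad G=\varepsilon p(v)+\Pi .
$$
Then (1.2) and (1.4) become
$$
v_s-U_y=0,\qquad U_s+G_y=0,\qquad w_s=-v\Pi, \tag{2.1}
$$
$$
\Big(\frac{U^2}2+\varepsilon P(v)+\frac{\Pi^2}2\Big)_s+\big(U(G-\varepsilon p_1)\big)_y\le-v\Pi^2. \tag{2.2}
$$
Let $[f]$ be the supremum of the variation over unit intervals in $y$. Thus $\mathcal A=[U]+[\Pi]+\|\Pi\|_{L^\infty}$, which we regard as a function of $s$ or of $t$ as convenient.

We first state the local result.

**Lemma 2.1.** *For every $\Lambda\ge2$ there is $K\ge1$, and for every $W\ge1$ there are $\delta_1,C_1>0$ with $C_1\delta_1\le1/(4\Lambda)$, such that the following holds. If*
$$
\Lambda^{-1}\le w_0\le\Lambda,\qquad [w_0]\le W,\qquad a:=\mathcal A(0)+\varepsilon\le\delta_1, \tag{2.3}
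$$
*then (2.1), (2.2) has a solution on $[0,K]\times\mathbb R$, continuous in $s$ with values in $L^1_{\rm loc}$ and periodic if the data are, such that*
$$
\mathcal A(s)+\|w(s)-w_0\|_{L^\infty}+[w(s)-w_0]\le C_1a,\qquad 0\le s\le K, \tag{2.4}
$$
$$
\mathcal A(K)\le\frac12\mathcal A(0)+C_1\Big(\varepsilon+\sup_{|I|=1}\int_0^K\!\!\int_I|\Pi|\,dy\,ds\Big). \tag{2.5}
$$

In particular, this solution satisfies
$$
v,w\in[(2\Lambda)^{-1},2\Lambda],\qquad \tfrac12\le v/w\le2,\qquad [w]\le W+1. \tag{2.6}
$$

The next proposition allows the lemma to be iterated.

**Proposition 2.2.** *There are $\Lambda,W,\delta,\varepsilon_0$, depending only on $M$, such that (1.6) and $\varepsilon\le\varepsilon_0$ imply (2.3). Moreover, if the solution has been constructed on $0\le t\le T_N=NK\varepsilon$ by $N$ applications of Lemma 2.1, then (1.7) holds on $[0,T_N]$ and (2.3) holds at $t=T_N$.*

*Proof of Theorem 1.1.* Induction on $N$ gives a global entropy solution satisfying (1.7). The decay on $\mathbb T$ is Lemma 2.6 below. □

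To prove Proposition 2.2, fix for the moment $\Lambda\ge2M$ and $W\ge2M$. For small $\sigma$, (1.6) gives $w_0\in[(2M)^{-1},2M]$ and $[w_0]\le2M$, hence (2.3). Suppose that the solution has been constructed on $[0,T_N]$. In Lemmas 2.3–2.5, $c_M$ and $C_M$ depend only on $M$, whereas $c$ and $C$ may also depend on $\Lambda$ and $W$. Set
$$
\mathcal D(t)=\int_\Omega v\pi^2\,dx,\qquad r=\frac{\varepsilon\pi^2}{w}=\frac{\Pi^2}{\varepsilon w}.
$$

**Lemma 2.3.** *For $0\le t_1\le t_2\le T_N$,*
$$
E(t_2)+\int_{t_1}^{t_2}\mathcal D\,dt\le E(t_1),\qquad \mathcal A(t_2)\le C\sigma, \tag{2.7}
$$
$$
\int_{t_1}^{t_2}\big(\|r\|_{L^\infty}+[r]_\varepsilon\big)\,dt\le C\sigma^2(1+t_2-t_1). \tag{2.8}
$$

*Proof.* By (2.6), the flux in (1.4) is bounded by $\eta$ times a constant depending on $\varepsilon$. Integrating (1.4) over large trapezoids, or over $\mathbb T$, gives the energy inequality.

Let $a_n$ be the value of $\mathcal A$ at $s=nK$. Let $d_n$ be the $L^2(dy\,ds)$ norm of $\Pi$ on $[nK,(n+1)K]\times\varepsilon^{-1/2}\Omega$. Undoing the scaling gives
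$$
\sum_nd_n^2=\sqrt\varepsilon\int_0^{T_N}\|\pi\|^2dt\le C\sqrt\varepsilon .
$$
By (2.5), $a_{n+1}\le a_n/2+C(d_n+\varepsilon)$. Consequently,
$$
a_n\le C\sigma,\qquad \sum_{n=n_1}^{n_2}a_n^2\le C\sigma^2+C\varepsilon^2(n_2-n_1+1).
$$
On the $n$th block, $\mathcal A\le C_1(a_n+\varepsilon)$ by (2.4). This proves (2.7), and also
$$
\varepsilon^{-1}\int_{t_1}^{t_2}\mathcal A^2dt\le C\sigma^2+C\varepsilon(t_2-t_1).
$$
Since $\|r\|_{L^\infty}+[r]_\varepsilon\le C\mathcal A^2/\varepsilon$ and $\varepsilon\le\sigma^2$, we obtain (2.8). □

We next introduce the potential
$$
\Psi(t,x)=\int_0^xu_0\,dx'-\int_0^tF(t',x)\,dt',\qquad \Psi_x=u,\quad \Psi_t=-F .
$$
Since $w_t=-v\pi$ and $v=w-\varepsilon\pi$, we have $(\log w)_t=-\pi+r$. Therefore, for almost every $x$,
$$
(\log w-\Psi)_t=p(v)+r. \tag{2.9}
$$

**Lemma 2.4.** *If $\sigma$ is sufficiently small, depending on $M,\Lambda,W$, then $|\log w|\le C_M$ on $[0,T_N]\times\Omega$.*

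*Proof.* Let $I$ be a unit interval in $x$. The energy bound, Jensen's inequality and the bound $vp(v)\le C_M(1+P(v))$ show that $\int_Iv$ and $\int_Ivp(v)$ lie in $[c_M,C_M]$. As $1/2\le v/w\le2$, the same is true of
$$
m_I(t)=\int_Iw\,dx\qquad\text{and}\qquad p_I(t)=\frac1{m_I}\int_Iwp(v)\,dx .
$$
Put $\Psi_I(t)=m_I^{-1}\int_Iw\Psi\,dx$. On $I$ we have $|\Psi-\Psi_I|\le\|u\|_{L^1(I)}\le C_M$, and
$$
\Psi_I'=-p_I-\frac1{m_I}\int_I\big(w\pi+v\pi(\Psi-\Psi_I)\big)\,dx .
$$
The last term is bounded by $C_M\mathcal D^{1/2}$.

For $x\in I$, the function $Y=\log w-\Psi+\Psi_I$ thus satisfies
$$
|Y-\log v|\le C_M,\qquad Y_t=p(v)-p_I+f,\qquad |f|\le C_M\mathcal D^{1/2}+r .
$$
Write $p_I\ge2c_M$. By (2.7), (2.8) and Young's inequality, for small $\sigma$,
$$
\int_{t_1}^{t_2}|f|\,dt\le C_M+c_M(t_2-t_1).
$$
Since $p(0+)=\infty$ and $p(\infty)=0$, there is $Y_*$, depending only on $M$, such that $p(v)-p_I\le-c_M$ when $Y\ge Y_*$, and $p(v)-p_I\ge c_M$ when $Y\le-Y_*$. Lemma A.2 gives $|Y|\le C_M$. □

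**Lemma 2.5.** *For $0\le t\le T_N$, $[\log w(t)]_\varepsilon\le[\log w_0]_\varepsilon+C\sigma$.*

*Proof.* Let $\Delta f=f(\cdot+h)-f$ and $Y=\log w-\Psi$. By (2.6), $\Delta p(v)=-\lambda\,\Delta\log v$ with $c\le\lambda(t,x)\le C$. Since $\log v=Y+\Psi+\log(v/w)$, (2.9) yields
$$
|\Delta Y(t)|\le|\Delta Y(0)|+C\int_0^te^{-c(t-t')}\big(|\Delta\Psi|+|\Delta\log(v/w)|+|\Delta r|\big)\,dt' .
$$
Let $|I|=\sqrt\varepsilon$. Integrate over $I\cap(I-h)$, divide by $h$, and let $h\to0$. This gives the same inequality for variations on $I$. Now
$$
\operatorname{TV}_I\Psi=\|u\|_{L^1(I)}\le C\varepsilon^{1/4},\qquad [\log(v/w)]_\varepsilon\le C\mathcal A\le C\sigma ,
$$
and the contribution of $r$ is at most $C\sigma^2$ by (2.8). The claim follows. □

*Proof of Proposition 2.2.* The constant $C_M$ in Lemma 2.4 does not depend on $\Lambda$ or $W$. We may therefore choose
$$
\Lambda=\max\{2M,e^{C_M}\},\qquad W=\Lambda(4M^2+1),
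$$
and then take $\delta$ and $\varepsilon_0$ small. At $t=T_N$, Lemma 2.4 gives $\Lambda^{-1}\le w\le\Lambda$. Since $[\log w_0]_\varepsilon\le4M^2$, Lemma 2.5 gives $[w]_\varepsilon\le\Lambda[\log w]_\varepsilon\le W$. Lemma 2.3 gives $\mathcal A+\varepsilon\le C\sigma\le\delta_1$. Thus (2.3) holds. The bounds (1.7) follow from (2.6) and (2.7). □

From now on, constants depend only on $M$, except in Section 3 and Appendix A.

**Lemma 2.6.** *If $\Omega=\mathbb T$, then $E(t)\le Ce^{-ct}E(0)$. The same holds for weak solutions of (1.5) with $C^{-1}\le\bar v\le C$.*

*Proof.* Let $X$ and $\Xi$ be the mean-zero primitives of $v-1$ and $\pi-\int\pi$. Then $X_t=u$, and $\varepsilon\Xi_t+u$ is the mean-zero primitive of $\int v\pi-v\pi$. Hence
$$
\begin{aligned}
\frac d{dt}\int uX&=\|u\|^2+\int(F-p_1)(v-1)\le\|u\|^2-c\|v-1\|^2+C\|\pi\|^2,\\
\varepsilon\frac d{dt}\int u\Xi&\le-\frac12\|u\|^2+C\|\pi\|^2+C\|v-1\|\|\pi\| .
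\end{aligned}
$$
For small $\iota>0$, the functional $\mathcal L=E+\iota\int u(X+4\varepsilon\Xi)$ is comparable to $E$. By (2.7), it satisfies $\mathcal L(t_2)+c\int_{t_1}^{t_2}\mathcal L\le\mathcal L(t_1)$, which gives the decay.

Weak solutions of (1.5) satisfy the energy equality, since $\bar u\in L^2H^1$ and $\bar u_t\in L^2H^{-1}$. For them, Poincaré's inequality $\|\bar u\|\le C\|\bar\pi\|$ replaces the second estimate. □

# 3 Proof of Lemma 2.1: Damping of the Acoustic Variation

In this section $C$ may depend on $\Lambda,W,K$, while $C_\Lambda$ depends only on $\Lambda$. We modify $p$ outside $[(2\Lambda)^{-1},2\Lambda]$ so that it is smooth on $\mathbb R$, with $p'<0<p''$ and with $p',p'',p'''$ bounded. Estimate (2.4) will show that the modification is never used. We put
$$
z=w-G=v-\varepsilon p(v),\qquad \kappa=\frac1{2\Lambda},\qquad b=w_0-\kappa\ge\kappa,\qquad \zeta=w-w_0 .
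$$

**Step 1. Redistribution of the damping.** Formally, let $\hat U=U+\Theta$ with $\Theta_y=b\Pi$, and let $S=\Theta_s$. Then
$$
v_s-\hat U_y=-b\Pi,\qquad \hat U_s+G_y=S,\qquad w_s=-v\Pi,\qquad S_y=-b\hat U_y+b(b-v)\Pi. \tag{3.1}
$$
In particular, $\Pi_s+\hat U_y=-(\kappa+\zeta-\Pi)\Pi$. So $\Pi_y$ is damped at rate about $\kappa$, and $\hat U_y$ at rate $b$. We approximate (3.1) by Glimm's scheme with operator splitting, as in [8], and return to $U$ in Step 4.

**Step 2. The scheme.** Take cells $[jh,(j+1)h)$ and the time step $k=h/4$. In the periodic case, $h$ divides the period. Set $\Theta_0=\int_0^yb\Pi_0$. Approximate $v_0$, $U_0+\Theta_0$, $w_0$ and $b$ by their right limits at the points $jh$. One step consists of three operations.

(a) Solve the Riemann problems for the homogeneous system by Lemma A.1. At the interface $jh$ this gives a left-going wave $\alpha_j$, a stationary contact $\chi_j$ and a right-going wave $\beta_j$. The speeds are at most $2$, so the fans do not meet during the step.

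(b) At the end of the step, replace the solution in cell $j$ by its value at $(j+\theta_n)h$. The $\theta_n$ are independent and uniform in $(0,1)$. This leaves $w$ unchanged. Tildes denote the sampled states and the strengths in their Riemann problems.

(c) Apply the source:
$$
v_j^+=\tilde v_j-kb_j\tilde\Pi_j,\qquad w_j^+=w_j-k\tilde v_j\tilde\Pi_j,\qquad \hat U_j^+=\tilde{\hat U}_j+kS_j .
$$
Here $S_0=0$ and, with $\Phi$ as in Lemma A.1,
$$
S_j-S_{j-1}=b_{j-1}\Phi(\tilde z_{j-1},\tilde\alpha_j)+b_j\Phi(\tilde z_j,\tilde\beta_j)+hb_j(b_j-\tilde v_j)\tilde\Pi_j. \tag{3.2}
$$
Thus each acoustic wave is multiplied by the value of $b$ on the side where it travels.

**Step 3. Estimates for the scheme.** Fix $j_0$ and an integer $R$ with $4K+1\le Rh\le4K+2$. At step $n$, with $nk\le K$, consider the cells $|j-j_0|\le R-n$ and the interfaces between them. The values of $v$, $w$ and the jumps of $\hat U$ in this window depend only on those in the preceding window.

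On the window, let $|f|_*$ be the maximum of $|f|$ plus the variation of $f$, and set
$$
V_n=\sum(|\alpha_j|+|\beta_j|),\qquad L_n=h\sum|\Pi_j|,
$$
$$
Q_n=\sum_{i<j}\Big(|\beta_i|(|\alpha_j|+|\chi_j|)+|\chi_i||\alpha_j|+\langle\alpha_i,\alpha_j\rangle+\langle\beta_i,\beta_j\rangle\Big).
$$
Here $\langle\alpha,\alpha'\rangle=0$ if both arguments are nonpositive, and $\langle\alpha,\alpha'\rangle=|\alpha\alpha'|$ otherwise. This expression is locally Lipschitz and is subadditive in each argument. Initially,
$$
V_0\le C_\Lambda K\mathcal A(0)+C\varepsilon,\qquad L_0+|\Pi|_*\le Ca,\qquad \zeta=0 .
$$
We prove by induction that, for small $a$,
$$
V_n+|\Pi|_*+|\zeta|_*\le a^{3/4}. \tag{3.3}
$$
Under (3.3), $|v|_*+|w|_*+\sum|\chi_j|\le C$.

*Sampling.* Suppose $\theta_n<1/2$; the other case is symmetric. The sampling point splits $\beta_j$ into a part $\beta_j'$ on its left and a part $\beta_j''$ on its right. Both parts are nonzero only for a rarefaction. The new Riemann problem at $jh$ resolves the waves $\beta''_{j-1},\alpha_j,\chi_j,\beta_j'$. Let
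$$
D_n=\sum_j\Big(|\beta''_{j-1}|(|\alpha_j|+|\chi_j|)+\langle\beta''_{j-1},\beta'_j\rangle\Big).
$$
By Lemma A.1(iii), the new strengths differ from $\alpha_j$ and $\beta'_j+\beta''_{j-1}$ by at most $C\varepsilon D_n$ in total. The pairs in $D_n$ are counted in $Q_n$ and no longer occur after merging, and no new pair is created. Since the total wave strength is at most $C$, for small $\varepsilon$ we obtain
$$
\tilde V_n\le V_n+C\varepsilon D_n,\qquad \tilde Q_n\le Q_n-\tfrac12D_n,\qquad \tilde L_n\le L_n+CkV_n. \tag{3.4}
$$
As $D_n\le CV_n$, (3.3) holds for the sampled states with an extra factor $C$.

*Source.* We have $\Pi^+=\tilde\Pi-k(\kappa+\zeta-\tilde\Pi)\tilde\Pi$. Hence $L_{n+1}\le\tilde L_n$ and
$$
G^+=\tilde G-k\kappa\tilde G+ke,\qquad |e|_*\le C(\varepsilon+a^{3/2}).
$$
By (3.2) and Lemma A.1(i), the jumps of $G$ and $\hat U$ at the interface $j$ change by
$$
-k\kappa(\tilde\alpha_j-\tilde\beta_j)\qquad\text{and}\qquad k(b_{j-1}\tilde\alpha_j+b_j\tilde\beta_j),
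$$
respectively, up to errors of total size $Ck\mathcal E_n$. Here $\mathcal E_n=\tilde L_n+\varepsilon+a^{3/2}$. Also, $z$ changes by $O(k)$. Lemma A.1(ii) then gives, with errors of the same total size,
$$
\begin{aligned}
\alpha_j^+&=\Big(1-k\frac{b_{j-1}+\kappa}2\Big)\tilde\alpha_j-k\frac{b_j-\kappa}2\tilde\beta_j,\\
\beta_j^+&=-k\frac{b_{j-1}-\kappa}2\tilde\alpha_j+\Big(1-k\frac{b_j+\kappa}2\Big)\tilde\beta_j .
\end{aligned}
$$
Because $b\ge\kappa$, the absolute values in each column of this matrix sum to exactly $1-\kappa k$, however large the jump $b_j-b_{j-1}$ is. All strengths, including the contacts, change by at most $Ck$ in total. Together with (3.4), this yields
$$
V_{n+1}\le(1-\kappa k)V_n+C\varepsilon D_n+Ck\mathcal E_n,\qquad Q_{n+1}\le Q_n-\tfrac12D_n+Ck .
$$
The second inequality gives $\sum_iD_i\le C$. The first then gives
$$
V_{n+1}\le e^{-\kappa(n+1)k}V_0+C(\varepsilon+a^{3/2})+Ck\sum_{i\le n}\tilde L_i. \tag{3.5}
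$$

By (3.5), the estimates for $L_n$ and the discrete Gronwall inequality, $V_i+L_i\le Ca$ for $i\le n+1$. The variation of $\Pi=G-\varepsilon p(v)$ is at most $C(V_i+\varepsilon)$, so $|\Pi|_*\le Ca$, both before and after sampling. Summing the increments $-k\tilde v\tilde\Pi$ of $\zeta$ gives $|\zeta|_*\le Ca$. Thus
$$
V_{n+1}+|\Pi|_*+|\zeta|_*\le Ca, \tag{3.6}
$$
which closes the induction for small $a$. The constants are independent of $j_0$, $h$ and $(\theta_n)$.

**Step 4. Passage to the limit.** The approximations $(v^h,\hat U^h,w^h)$ are locally bounded in $BV$, and are Lipschitz in $s$ with values in $L^1_{\rm loc}$ up to $O(h)$. The sources $S^h$ are locally bounded. Along a subsequence, the former converge in $L^1_{\rm loc}$ for every $s$, and $S^h\rightharpoonup S$ weakly-$*$.

We recall Glimm's consistency argument. Consider the sampling error of any of
$$
v^h,\quad \hat U^h,\quad w^h,\quad b^hv^h,\quad \tfrac12(\hat U^h)^2+\varepsilon P(v^h)+\tfrac12(\Pi^h)^2,
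$$
tested against a smooth compactly supported $\varphi$. Freezing $\varphi$ on each cell costs $O(h)$. What remains is a sum of $O(1/h)$ martingale differences of size $O(h)$, so it tends to zero in mean square. We may thus choose the subsequence and $(\theta_n)$ so that all these errors vanish in the limit.

The first three equations of (3.1) follow. The entropy inequality for the Riemann solutions, together with the source step, gives
$$
\Big(\frac{\hat U^2}2+\varepsilon P(v)+\frac{\Pi^2}2\Big)_s+\big(\hat U(G-\varepsilon p_1)\big)_y\le\hat US+b\Pi(G-\varepsilon p_1)-v\Pi^2. \tag{3.7}
$$

It remains to identify $S_y$. The first two terms in (3.2) are $-b^h$ times the increments of $\hat U^h$ across the two acoustic waves. The strengths in the following time strip differ from the sampled ones by $O(k)$ in total. Hence these terms approximate the measure $-b^h\hat U^h_y$, with error $O(h)$ against test functions.

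Inside each strip, $\hat U^h$ does not jump at the contacts, and $b^h\hat U^h_y=(b^hv^h)_s$. Between strips, $b^hv^h$ changes by the sampling error and by $-k(b^h)^2\tilde\Pi$. Therefore $b^h\hat U^h_y\to(bv)_s+b^2\Pi$ in distributions, and
$$
S_y=-(bv)_s-b^2\Pi+b(b-v)\Pi=-(bv)_s+(bw)_s=(b\Pi)_s .
$$

Now define $\Theta=\Theta_0+\int_0^sS\,ds'$ and $U=\hat U-\Theta$. Then $\Theta$ is locally Lipschitz, with $\Theta_s=S$ and $\Theta_y=b\Pi$. So $(v,U,w)$ solves (2.1) with the given data. Moreover,
$$
\Big(\Theta U+\frac{\Theta^2}2\Big)_s+\big(\Theta(G-\varepsilon p_1)\big)_y=\hat US+b\Pi(G-\varepsilon p_1).
$$
Subtracting this from (3.7) gives (2.2).

For periodic data, $v$, $w$ and $G$ are periodic by construction, and then so is $U$, because $U_s=-G_y$. Estimate (2.4) follows from (3.6) and $U_y=\hat U_y-b\Pi$.

**Step 5. The contraction.** Let $\mathcal N=\sup_{|I|=1}\int_0^K\!\int_I|\Pi|$. We pass to the limit in (3.5), using the lower semicontinuity of the variation, and obtain
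$$
\mathcal A(K)\le C_\Lambda Ke^{-\kappa K}\mathcal A(0)+C\Big(\varepsilon+a^{3/2}+\mathcal N+\sup_{|I|=1}\|\Pi(K)\|_{L^1(I)}\Big).
$$
Since $\Pi_s=-U_y-v\Pi$, (2.4) gives $\|\Pi(K)\|_{L^1(I)}\le\tau^{-1}\mathcal N+C\tau a$ for $0<\tau\le1$.

First choose $K$, depending only on $\Lambda$, so that $C_\Lambda Ke^{-\kappa K}\le1/4$. Then choose $\tau$ and $\delta_1$ so that the terms $C\tau a$ and $Ca^{3/2}$ together are at most $a/4$. This proves (2.5). Decreasing $\delta_1$ ensures $C_1\delta_1\le1/(4\Lambda)$. □

# 4 Proofs of Theorems 1.2 and 1.3: Convergence Rate Estimates

We first obtain the Navier-Stokes solution as a limit, so that no regularity theory for (1.5) is needed.

**Lemma 4.1.** *Data as in Theorem 1.2(i) exist. For any such data, a subsequence of the solutions converges to a weak solution of (1.5) with $C^{-1}\le\bar v\le C$. More precisely, $(v^\varepsilon-1,u^\varepsilon)(t)$ converges weakly in $L^2$, locally uniformly in $t$, and $\sqrt{v^\varepsilon}\pi^\varepsilon\rightharpoonup\sqrt{\bar v}\bar\pi$ in $L^2(0,\infty;L^2)$.*

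*Proof.* Take $\pi_0^\varepsilon=0$, and let $(v_0^\varepsilon,u_0^\varepsilon)$ be the average of $(\bar v_0,\bar u_0)$ over $[x,x+\sqrt\varepsilon]$. Jensen's inequality gives $E(0)\le M$. Also $[v_0^\varepsilon]_\varepsilon\le M$ and $\mathcal A^\varepsilon(0)\le2\varepsilon^{1/4}\|\bar u_0\|$, as required.

For general data as in (i), $\Psi^\varepsilon_x$ is bounded in $L^\infty L^2$ and $\Psi^\varepsilon_t$ is bounded in $L^2_{\rm loc}$. By the Aubin-Lions-Simon lemma, a subsequence of $\Psi^\varepsilon$ converges locally uniformly. By (2.9), $Y^\varepsilon=\log w^\varepsilon-\Psi^\varepsilon$ solves
$$
Y^\varepsilon_t=p\big(\exp(Y^\varepsilon+\Psi^\varepsilon+O(\sigma))\big)+r^\varepsilon .
$$
Gronwall's inequality at each $x$, (2.8) and $\sigma\to0$ show that $v^\varepsilon$ converges strongly in $L^1_{\rm loc}$.

All other terms of (1.2) are linear in $(u^\varepsilon,\pi^\varepsilon)$, so (1.7) allows us to pass to the limit. The equations give weak equicontinuity in time. The limit satisfies $\bar u_x=-\bar v\bar\pi\in L^2L^2$ and $\bar u_t\in L^2H^{-1}$, and is therefore a weak solution. □

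In the next two lemmas, $(\bar v,\bar u,\bar\pi)$ is the solution just constructed. The triple $(v,u,\pi)$ is either a solution from Theorem 1.1 or another weak solution of (1.5). In the latter case we put $\varepsilon=\sigma=r=0$ and $w=v$, so that (2.9) still holds, and the constants may also depend on the bounds for $v$ and $1/v$.

**Lemma 4.2.** *For all $t\ge0$,*
$$
\|(v-\bar v)(t)\|_{L^\infty}\le C\Big(\|v_0-\bar v_0\|_{L^\infty}+\sigma+\sup_{t'\le t}\|(v-\bar v,u-\bar u)(t')\|+\|\pi-\bar\pi\|_{L^2(0,t;L^2)}\Big).
$$

*Proof.* On a unit interval $I$, put $Y=\log w-\Psi+\int_I\Psi$, and define $\bar Y$ likewise. Then $Y_t=p(v)+r-\int_IF$ and
$$
|Y-\bar Y-\log(v/\bar v)|\le\|u-\bar u\|+C\sigma .
$$
Since $p(v)-p(\bar v)=-\lambda\log(v/\bar v)$ with $c\le\lambda\le C$, we find
$$
\big|(Y-\bar Y)_t+\lambda(Y-\bar Y)\big|\le C\big(\sigma+\|(v-\bar v,u-\bar u,\pi-\bar\pi)\|\big)+r .
$$
Integrate with the factor $\exp\int\lambda$, and use (2.8). □

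For $\varepsilon>0$, define the time average $Jf(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}f$; for $\varepsilon=0$, let $J$ be the identity. Let $\mathcal R$ denote the left-hand side of (1.8). Let $\varpi$ be the supremum, over $0\le h\le\varepsilon$, of the same expression with $(v,u,\pi)$ replaced by $(\bar v,\bar u,\bar\pi)(\cdot+h)$.

**Lemma 4.3.** *We have*
$$
\mathcal R\le C_T\Big(\|v_0-\bar v_0\|_{L^2\cap L^\infty}+\|u_0-\bar u_0\|+\sqrt\varepsilon\|\pi_0\|+\sigma+\varpi+\|\bar\pi\|_{L^2(0,\varepsilon;L^2)}\Big). \tag{4.1}
$$

*Proof.* It suffices to treat finite $T$. Set $\tilde u=J\bar u$, $\tilde\pi=J\bar\pi$ and $\tilde v=p^{-1}(Jp(\bar v))$. With $\tilde F=p(\tilde v)+\tilde\pi$, we have
$$
\tilde v_t-\tilde u_x=f_1,\qquad \tilde u_t+\tilde F_x=0,\qquad \varepsilon\tilde\pi_t+\tilde u_x+\tilde v\tilde\pi=f_2,
$$
where
$$
f_1=J\Big[\Big(\frac{p'(\bar v)}{p'(\tilde v(t))}-1\Big)\bar u_x\Big],\qquad f_2=\bar\pi(t+\varepsilon)-\bar\pi(t)+J\big[(\tilde v(t)-\bar v)\bar\pi\big].
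$$
The differences $(\tilde v-\bar v,\tilde u-\bar u,\tilde\pi-\bar\pi)$ are at most $C\varpi$ in the norms of (1.8).

Let $g=J\|\bar\pi\|$. The energy equality gives $\int_0^\infty g^2\le C$. Thus $\int_0^Tg\le C\sqrt T$, while on $\mathbb T$ Lemma 2.6 gives $\int_0^\infty g\le C$. Moreover,
$$
\|\tilde v_t\|+\|\tilde\pi\|\le Cg,\qquad \|f_1\|\le C\varpi g,\qquad \|f_2\|_{L^2(0,T;L^2)}\le C\varpi .
$$

Write $f(v|\tilde v)=f(v)-f(\tilde v)-f'(\tilde v)(v-\tilde v)$, and consider the relative entropy
$$
H=\int_\Omega\Big(\frac{(u-\tilde u)^2}2+P(v|\tilde v)+\frac{\varepsilon(\pi-\tilde\pi)^2}2\Big)dx .
$$
Up to terms involving only the comparison functions, $H$ equals
$$
E-\int_\Omega\big(u\tilde u+(w-1)\tilde\pi-(v-1)(\tilde F-p_1)\big)\,dx .
$$
For $\varepsilon>0$, both $\tilde u$ and $\tilde F-p_1$ belong to $H^1((0,T)\times\Omega)$, and $\tilde\pi_t,\tilde v_t\in L^2L^2$. We may therefore test the equations for $u$, $v$, $w$ with $\tilde u$, $\tilde F-p_1$, $\tilde\pi$, respectively. Combining the results with (2.7), we obtain
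$$
H(t)\le H(0)+\int_0^t\!\!\int_\Omega\Big(f_1\big(p(v)-p(\tilde v)\big)-\tilde v_t\,p(v|\tilde v)-(\pi-\tilde\pi)(v\pi-\tilde v\tilde\pi+f_2)\Big). \tag{4.2}
$$
For $\varepsilon=0$, (4.2) follows by direct differentiation, since $u-\bar u\in L^2H^1\cap H^1H^{-1}$.

Now $v\pi-\tilde v\tilde\pi=v(\pi-\tilde\pi)+(v-\tilde v)\tilde\pi$ and $|p(v|\tilde v)|\le C|v-\tilde v|^2$. Set
$$
\mathcal H(t)=\sup_{t'\le t}H(t')+\int_0^t\|\pi-\tilde\pi\|^2dt' .
$$
Young's inequality in (4.2) yields
$$
\mathcal H(t)\le CH(0)+C\varpi^2+C\int_0^t(g+g^2)\big(H+\|v-\tilde v\|_{L^\infty}^2+\varpi^2\big)\,dt' .
$$
By Lemma 4.2,
$$
\|(v-\tilde v)(t)\|^2_{L^\infty}\le C\big(\mathcal H(t)+\|v_0-\bar v_0\|_{L^\infty}^2+\sigma^2+\varpi^2\big).
$$
Finally, $\varepsilon\|\tilde\pi(0)\|^2\le\int_0^\varepsilon\|\bar\pi\|^2$, so $H(0)^{1/2}$ is bounded by a constant times the bracket in (4.1). Gronwall's inequality proves (4.1). □

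**Lemma 4.4.** *For $0<h\le1$,*
$$
\sup_{t\le h}\big(\|\bar v(t)-\bar v_0\|_{L^2\cap L^\infty}+\|\bar u(t)-\bar u_0\|\big)+\|\bar\pi\|_{L^2(0,h;L^2)}\le C\big(\omega(\sqrt h)+\sqrt h\big).
$$

*Proof.* Let $u_*$ be the average of $\bar u_0$ over $[x,x+\sqrt h]$. Then $\|u_*-\bar u_0\|+\sqrt h\|u_*'\|\le2\omega(\sqrt h)$, and
$$
\frac12\frac d{dt}\|\bar u-u_*\|^2=-\int\big(p(\bar v)-p_1+\bar\pi\big)(\bar v\bar\pi+u_*')\le-c\|\bar\pi\|^2+C(1+\|u_*'\|^2).
$$
This gives the bounds for $\bar u$ and $\bar\pi$. The $L^2$ bound for $\bar v$ follows from $\bar v_t=-\bar v\bar\pi$.

By (2.9), $\log(\bar v(t)/\bar v_0)=\bar\Psi(t)-\bar\Psi(0)+O(h)$. On each unit interval, $\bar\Psi(t)-\bar\Psi(0)$ has mean $O(\sqrt h)$ and derivative $\bar u(t)-\bar u_0$. This gives the $L^\infty$ bound. □

*Proof of Theorem 1.2.* Lemma 4.1 gives existence for (1.5). Lemma 4.3 with $\varepsilon=0$ gives uniqueness and Lipschitz dependence on the data.

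Apply this Lipschitz estimate to the time translates of $(\bar v,\bar u)$. With Lemma 4.4, it gives
$$
\varpi+\|\bar\pi\|_{L^2(0,\varepsilon;L^2)}\le C_T\big(\omega(\sqrt\varepsilon)+\sqrt\varepsilon\big).
$$
Substitution in (4.1) proves (ii).

For (i), uniqueness shows that the whole family converges in Lemma 4.1. Let $t_\varepsilon\to t_*<\infty$. The initial energies converge. The energy inequality (1.7), the lower semicontinuity of the dissipation and the energy equality for (1.5) give
$$
\limsup_{\varepsilon\to0}E^\varepsilon(t_\varepsilon)\le\int_\Omega\big(\bar u^2/2+P(\bar v)\big)(t_*)\,dx .
$$
Since $P$ is uniformly convex on $[C^{-1},C]$, the weak convergence at the times $t_\varepsilon$ is strong, and $\sqrt\varepsilon\|\pi^\varepsilon(t_\varepsilon)\|\to0$. This proves uniform convergence on bounded time intervals. On $\mathbb T$, Lemma 2.6 controls large times uniformly in $\varepsilon$. □

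*Proof of Theorem 1.3.* For fixed $BV$ data, $\mathcal A(0)\le C\sqrt\varepsilon$. Hence (1.6) holds for a suitable $M$ and all small $\varepsilon$. Since $\omega(h)^2\le2\|u_0\|_{L^\infty}\operatorname{TV}(u_0)\,h$, (1.8) gives (1.9).

Suppose that $u_0$ has a jump of size $\mu>0$ at $x_0$. Let $I$ be the interval of length $\sqrt\varepsilon$ centered at $x_0$, and let $h=\tau\varepsilon$ with $0<\tau\le1$. By (2.4), $\mathcal A(t)\le C\sqrt\varepsilon$ for $t\le\varepsilon$. Thus $\operatorname{TV}_IF\le C\varepsilon^{-1/2}$, and $u_t=-F_x$ gives
$$
\|u(t)-u_0\|_{L^1(I)}\le C\tau\sqrt\varepsilon,\qquad 0\le t\le h. \tag{4.3}
$$

On the other hand, Lemma 4.4 gives $\int_0^h\|\bar u_x\|^2\le C\sqrt h$. So $\|\bar u_x(t')\|\le Ch^{-1/4}$ for some $t'\in(0,h)$. For a small fixed $c_0\le1/2$, the oscillation of $\bar u(t')$ on $|x-x_0|<c_0\sqrt h$ is therefore at most $\mu/4$. For small $\varepsilon$, $u_0$ is within $\mu/8$ of its one-sided limit on each half of this interval. Hence $|\bar u(t')-u_0|\ge\mu/4$ on at least one half.

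Combining this with (4.3) gives
$$
\|(u-\bar u)(t')\|_{L^1(I)}\ge\big(\tfrac14c_0\mu\sqrt\tau-C\tau\big)\sqrt\varepsilon .
$$
Fix $\tau$ so that the bracket is positive. The Cauchy-Schwarz inequality on $I$ gives (1.10). □

# A Auxiliary lemmas

The first lemma concerns the homogeneous system
$$
v_s-U_y=0,\qquad U_s+G_y=0,\qquad w_s=0,\qquad G=\varepsilon p(v)-v+w, \tag{A.1}
$$
with $p$ modified as in Section 3 and $\varepsilon$ small. Let $v=\mathcal V(z)$ be the inverse of $z=v-\varepsilon p(v)$, and define
$$
\Phi(z,\alpha)=\begin{cases}\big(\alpha(\mathcal V(z)-\mathcal V(z-\alpha))\big)^{1/2},&\alpha\ge0,\\[1mm] \int_{z-\alpha}^z\mathcal V'(z')^{1/2}\,dz',&\alpha\le0.\end{cases}
$$
The strength of an acoustic wave is the value of $G$ behind it minus the value ahead of it. The symbol $\Delta$ denotes the right state minus the left state.

**Lemma A.1.** *(i) Every Riemann problem for (A.1) has an entropy solution made of a left-going wave $\alpha$, a stationary contact $\chi=\Delta w$ and a right-going wave $\beta$. The strengths are uniquely determined by*
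$$
\alpha-\beta=\Delta G,\qquad \Phi(z_l,\alpha)+\Phi(z_r,\beta)=-\Delta U. \tag{A.2}
$$
*Positive strengths are shocks and negative ones are rarefactions. The speeds have modulus at most $2$, and $U,G$ are continuous across the contact. Moreover, $\Phi(z,\alpha)=(1+O(\varepsilon))\alpha$ and $|\alpha|+|\beta|\le2(|\Delta U|+|\Delta G|)$.*

*(ii) Suppose that $\Delta U$ and $\Delta G$ change by $e_U$ and $e_G$, and that $z_l,z_r$ change by at most $e_z$. Then $\alpha$ and $\beta$ change by $(e_G-e_U)/2$ and $-(e_G+e_U)/2$, up to an error at most*
$$
C\varepsilon\big(|e_U|+|e_G|+e_z(|\alpha|+|\beta|)\big).
$$

*(iii) Suppose that two states are joined, from left to right, by a right-going wave $\beta''$, a left-going wave $\alpha$, a contact $\chi$ and a right-going wave $\beta'$. Then the strengths in their Riemann problem satisfy*
$$
|\tilde\alpha-\alpha|+|\tilde\beta-\beta'-\beta''|\le C\varepsilon\big(|\beta''|(|\alpha|+|\chi|)+\langle\beta',\beta''\rangle\big).
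$$

*Proof.* We have $|\mathcal V'-1|+|\mathcal V''|+|\mathcal V'''|\le C\varepsilon$. Write $\Phi=\alpha m$, where
$$
m=\Big(\int_0^1\mathcal V'(z-\theta\alpha)\,d\theta\Big)^{1/2}\ \ (\alpha\ge0),\qquad m=\int_0^1\mathcal V'(z-\theta\alpha)^{1/2}d\theta\ \ (\alpha\le0).
$$
Then $\Phi_\alpha=(m^2+\mathcal V'(z-\alpha))/(2m)$ for $\alpha\ge0$, and $\Phi_\alpha=\mathcal V'(z-\alpha)^{1/2}$ for $\alpha\le0$. Hence
$$
|\Phi_\alpha-1|\le C\varepsilon,\qquad |\Phi_z|\le C\varepsilon|\alpha|, \tag{A.3}
$$
and $\Phi_\alpha$ is Lipschitz in $\alpha$ with constant $C\varepsilon$. It follows that
$$
|\Phi(z,\alpha+\alpha')-\Phi(z,\alpha)-\Phi(z-\alpha,\alpha')|\le C\varepsilon\langle\alpha,\alpha'\rangle, \tag{A.4}
$$
because the left-hand side vanishes when $\alpha,\alpha'\le0$.

For constant $w$, (A.1) is a genuinely nonlinear $p$-system with speeds $\pm(1-\varepsilon p')^{1/2}$. Across a Lax shock or rarefaction of strength $\alpha$, with state $z$ ahead, $\Delta U=-\Phi(z,\alpha)$. This gives (A.2), and (A.3) gives its unique solvability, the bounds in (i), and (ii). The Lax waves satisfy the mechanical energy inequality, and the energy flux $U(G-\varepsilon p_1)$ is continuous across the contact.

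For (iii), let $z_m$ be the value of $z$ between $\beta''$ and $\alpha$. Then $z_l=z_m-\beta''$ and $z_r-\beta'=z_m-\alpha+\chi$. The pair $(\alpha,\beta'+\beta'')$ satisfies the first equation of (A.2) exactly. Its defect in the second is
$$
\big[\Phi(z_l,\alpha)-\Phi(z_m,\alpha)\big]+\big[\Phi(z_r,\beta'+\beta'')-\Phi(z_r,\beta')-\Phi(z_m,\beta'')\big].
$$
By (A.3) and (A.4), this is bounded by the right-hand side in (iii). Apply (ii). □

The second lemma is a form of Zlotnik's inequality [28].

**Lemma A.2.** *Let $Y$ be absolutely continuous, with $Y'=f_0+f$ and $\int_{t_1}^{t_2}|f|\le B+c(t_2-t_1)$. Suppose that $f_0\le-c$ whenever $Y\ge Y_*$, and $f_0\ge c$ whenever $Y\le-Y_*$. Then $|Y|\le\max\{Y_*,|Y(0)|\}+B$.*

*Proof.* Let $Y^*=\max\{Y_*,|Y(0)|\}$. If $Y(t_2)>Y^*$, let $t_1<t_2$ be the last time at which $Y=Y^*$. Integration over $[t_1,t_2]$ gives $Y(t_2)\le Y^*+B$. The lower bound is symmetric. □
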